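\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\widehat{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Optimal stability for unknown boundaries in anisotropic plates, without doubling inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
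We find the rate of stability in the determination of an unknown boundary of an anisotropic Kirchhoff--Love plate. An inaccessible edge of class $C^{1,\alpha}$, free or clamped, is determined with logarithmic stability by one measurement. So is a cavity or a rigid inclusion, by any four independent measurements. For a cavity and one measurement the rate is log-log, and an example with smooth data shows that the second logarithm cannot be removed. The logarithmic estimates follow from a general theorem: for an elliptic system of any order, in any dimension, the interior three sphere inequality alone implies logarithmic stability for an unknown Dirichlet boundary.
\end{abstract}

\section{Introduction}

We study how stably an unknown part of the boundary of a thin plate can be recovered from measurements taken on another part. In the Kirchhoff--Love theory the deflection $u$ of a plate with middle surface $\Omega\subset\R^2$ solves
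\begin{equation}\label{plate}
\dv\dv(\PP\nabla^2u)=0\quad\text{in }\Omega,
\end{equation}
where the tensor $\PP$ is symmetric, strongly convex and of class $C^{1,1}$. Morassi, Rosset and Vessella \cite{MRV11} proved a three sphere inequality for \eqref{plate} for the large class of anisotropic materials which satisfy their \emph{dichotomy condition}. Their first motivation was the stability of the following problems. In both, a couple field is applied to the accessible boundary, and $u$ and its normal derivative are measured on an arc of it.

\medskip
\textit{Problem a).} Determine an inaccessible portion of the edge of the plate.

\textit{Problem b).} Determine a cavity or a rigid inclusion inside the plate.

\medskip
Let $\epsilon$ be the error in the measurements and $d$ the distance between two possible boundaries. For scalar second order equations, Alessandrini, Beretta, Rosset and Vessella \cite{ABRV} proved that $d\le C|\log\epsilon|^{-\eta}$, and this type of estimate is optimal \cite{DR}. The proof compares two bounds for the solution in the gap between the boundaries. The upper bound $|\log\epsilon|^{-\sigma}$ comes from the Cauchy problem. The lower bound $d^{\,C}$ comes from doubling inequalities at the boundary. The same scheme, with the boundary three sphere inequality of \cite{ARV}, gives logarithmic stability for rigid inclusions in \emph{isotropic} plates \cite{MRV19} and for cavities in isotropic plane elasticity \cite{MRV23}.

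For anisotropic plates a polynomial lower bound is not expected, because of Alinhac's counterexamples to strong unique continuation \cite{Ali}. The three sphere inequality only gives $\exp(-Cd^{-\beta})$. Accordingly, the best available result is the estimate $d\le C(\log|\log\epsilon|)^{-\eta}$ of \cite{MRV12} for a rigid inclusion of class $C^{3,1}$. There the second logarithm is attributed to the lack of strong unique continuation at the boundary. For a free edge and for a cavity we only know of uniqueness theorems \cite{MRV07,MR}.

We prove the following, for the materials of \cite{MRV11} and boundaries of class $C^{1,\alpha}$.
\begin{itemize}
\item In Problem a), for a free or a clamped edge, one measurement gives logarithmic stability (Theorem \ref{thA}).
\item In Problem b), any four independent measurements give logarithmic stability (Theorem \ref{thB}).
\item For a cavity, one measurement gives log-log stability (Theorem \ref{thC}). This is optimal, even for smooth tensors and boundaries (Theorem \ref{thD}).
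\end{itemize}
The first two statements follow from Theorem \ref{thE}. It says that for an unknown Dirichlet boundary the interior three sphere inequality suffices for logarithmic stability, whatever the order of the system and the dimension. A free boundary is reduced to a Dirichlet one by a stress function, in the spirit of the use of Airy's function in \cite{MRV23}. In Problem b) the resulting Dirichlet data contain three unknown constants, which is why we need four measurements. Theorem \ref{thD} shows that these constants are a real obstruction.

Since the lower bound $\exp(-Cd^{-\beta})$ is all we have, we improve the upper bound. The Cauchy problem alone cannot do this, because it produces errors of size $|\log\epsilon|^{-\sigma}$ near the boundary. We show that these errors are small \emph{relative to the solution in the gap}, so that they can be absorbed. There are two ingredients. The first is a weight of Agmon type \cite{Ag}, which exploits the thinness of the gap to discard the region where the two boundaries are almost tangent. The second is an iteration of the Cauchy estimate over $O(|\log d|)$ scales, which turns a H\"older estimate into a linear one. The repeated use of Cauchy estimates at small scales is reminiscent of Logunov's hyperplane lemma \cite{Lo}. The example of Theorem \ref{thD} glues exponentially dominant solutions, in the tradition of Pli\'s \cite{Pl} and Alinhac \cite{Ali}.

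We do not compute the best exponents $\eta$. We also do not decide whether the log-log estimate of \cite{MRV12}, for a rigid inclusion and \emph{one} measurement, is optimal.

Section \ref{s2} fixes the notation and Section \ref{s3} states the results for plates. Section \ref{s4} collects preliminary estimates for elliptic systems, and Section \ref{s5} contains the general theorem. We apply it to plates in Section \ref{s6} and construct the example in Section \ref{s7}.

\section{Notation}\label{s2}

We write $x=(x',x_n)\in\R^n$. The open $t$-neighbourhood of a set $E$ is $N_t(E)$, the Hausdorff distance is $d_H$, and $\|v\|_E$ is the norm in $L^2(E)$. The set is omitted when it is $\R^n$.

\begin{definition}
A bounded connected open set $\Omega\subset\R^n$ is \emph{admissible}, with constants $\rho_0,M_0>0$ and $\alpha\in(0,1]$, if its diameter is at most $M_0$ and the following holds. For each $P\in\partial\Omega$ there are orthonormal coordinates centred at $P$ in which
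\[
\Omega\cap B_{\rho_0}=\{x\in B_{\rho_0}: x_n>f(x')\},\qquad \|f\|_{C^{1,\alpha}}\le M_0,\quad |\nabla f|\le\tfrac1{20}.
\]
\end{definition}
The last inequality can always be achieved by decreasing $\rho_0$. Throughout, $\Omega_1$ and $\Omega_2$ are admissible domains with a common \emph{accessible boundary} $\A$. This is a compact connected subset of $\partial\Omega_1\cap\partial\Omega_2$ such that
\begin{equation}\label{pair}
\Omega_1\cap N_{\rho_0}(\A)=\Omega_2\cap N_{\rho_0}(\A).
\end{equation}
We fix $P_0\in\A$ and set
\[
\Gamma_i=\partial\Omega_i,\quad \Gamma=\Gamma_1\cup\Gamma_2,\quad G=\Omega_1\cap\Omega_2,\quad U=(\Omega_1\setminus\overline\Omega_2)\cup(\Omega_2\setminus\overline\Omega_1).
\]
From now on $d$ is the largest radius of a ball contained in the \emph{gap} $U$. If $x\in\Gamma_i$ has distance $t$ from the other boundary, then $U$ contains a ball of radius $c\min(t,1)$. Hence
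\begin{equation}\label{dH}
d_H(\Gamma_1,\Gamma_2)\le Cd,
\end{equation}
and it suffices to estimate $d$. We assume $d>0$.

In the plane, $\curl\varphi=(\partial_2\varphi,-\partial_1\varphi)$, and $e(\psi)$ is the symmetric part of $\nabla\psi$. A \emph{rigid motion} is a field $R$ with $e(R)=0$. For a symmetric matrix $A$ we put
\[
A^*=\begin{pmatrix}A_{22}&-A_{12}\\-A_{12}&A_{11}\end{pmatrix}.
\]
The derivative with respect to arclength on a positively oriented boundary is $\partial_s$.

\section{Stability estimates for unknown boundaries}\label{s3}

Let $n=2$. The tensor $\PP(x)$, defined for $x\in\R^2$, is a symmetric operator on symmetric matrices with
\begin{equation}\label{tensor}
\|\PP\|_{C^{1,1}(\R^2)}\le M,\qquad \PP A\cdot A\ge\gamma|A|^2,\quad\gamma>0.
\end{equation}
Let $\mathcal D(x)$ be the modulus of the discriminant of the quartic polynomial $t\mapsto\PP(x)(\xi\otimes\xi)\cdot(\xi\otimes\xi)$, where $\xi=(t,1)$. We assume the dichotomy condition:
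\begin{equation}\label{dich}
\text{either }\ \mathcal D\ge\delta_1>0\ \text{ in }\R^2,\quad\text{or }\ \mathcal D\equiv0.
\end{equation}
It is used only through the following result.

\begin{prop}[{\cite[Theorem 6.5]{MRV11}}]\label{p3s}
There are $K>2$, $C$ and $\theta\in(0,1)$, depending only on $\rho_0,M,\gamma,\delta_1$, such that if $Kr\le\rho_0$ and $u$ solves \eqref{plate} in $B_{Kr}(x)$, then
\begin{equation}\label{hess}
\|\nabla^2u\|_{B_{2r}(x)}\le C\|\nabla^2u\|_{B_{r/2}(x)}^{\theta}\|\nabla^2u\|_{B_{Kr}(x)}^{1-\theta}.
\end{equation}
\end{prop}

Given a couple field $\M\in L^2(\A;\R^2)$, or \emph{load}, the deflection $u_i\in H_i$ is defined by
\begin{equation}\label{weak}
\int_{\Omega_i}\PP\nabla^2u_i\cdot\nabla^2\varphi=\int_\A\M\cdot\curl\varphi\qquad\text{for all }\varphi\in H_i.
\end{equation}
If $\Gamma_i\setminus\A$ is \emph{free}, then $H_i=H^2(\Omega_i)$. If it is \emph{clamped}, then $H_i$ consists of the $\varphi\in H^2(\Omega_i)$ with $\varphi=0$ and $\nabla\varphi=0$ on $\Gamma_i\setminus\A$. We consider four configurations.
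\begin{itemize}
\item[(F)] \emph{Free edge.} $\Omega_i$ is simply connected, $\A$ is an arc, and $\Gamma_i\setminus\A$ is free.
\item[(C)] \emph{Clamped boundary.} $\Gamma_i\not\subset N_{\rho_0}(\A)$, and $\Gamma_i\setminus\A$ is clamped.
\item[(H)] \emph{Cavity.} $\Omega_i=\Omega\setminus\overline D_i$, where $D_i\subset\Omega$ are simply connected domains with $\dist(D_i,\partial\Omega)\ge\rho_0$. Here $\A=\partial\Omega$ and $\partial D_i$ is free.
\item[(R)] \emph{Rigid inclusion.} As in (H), with $\partial D_i$ clamped.
\end{itemize}
Except in case (C), we require $\int_\A\M=0$, and the deflection is observed only up to an affine function. In case (R) this is the formulation of \cite{MRV12}: the inclusion is free to move, and its unknown affine displacement has been subtracted from $u_i$.

A load is \emph{admissible}, with constant $F$, if $\|\M\|_{L^2(\A)}\le1$ and
\begin{equation}\label{load}
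\int_\A\M\cdot\curl\varphi\ge\frac1F
\end{equation}
for some $\varphi\in C^2_0(N_{\rho_0}(\A))$ whose restriction to $\Omega_i$ is in $H_i$ and with $\|\varphi\|_{C^2}\le1$. This replaces the usual bound on the frequency of the load. After normalization it holds, with some $F$, for every load that does work on a test function of this kind.

The measurements are taken on $\Sigma=\Gamma_1\cap B_{\rho_0}(P_0)$, which we assume to be contained in $\A$. Let $[v]_\Sigma$ be the least norm in $H^2(\Omega_1\cap B_{\rho_0}(P_0))$ of a function with the same traces as $v$ and $\nabla v$ on $\Sigma$. This is a Hilbertian seminorm. For $\Sigma$ of class $C^{1,1}$ it is equivalent to $\|v\|_{H^{3/2}(\Sigma)}+\|\partial_nv\|_{H^{1/2}(\Sigma)}$. The \emph{error} is
\[
\mathcal E(\M)=[u_1-u_2]_\Sigma\ \text{ in case (C)},\qquad
\mathcal E(\M)=\min_{g\text{ affine}}[u_1-u_2-g]_\Sigma\ \text{ otherwise}.
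\]
In the next three theorems $0<\epsilon<e^{-e}$, and $C,\eta>0$ depend only on the a priori data $\rho_0,M_0,\alpha,M,\gamma,\delta_1,F$.

\begin{theo}[Unknown edge]\label{thA}
In cases {\rm(F)} and {\rm(C)}, let $\M$ be admissible and $\mathcal E(\M)\le\epsilon$. Then
\begin{equation}\label{log}
d_H(\partial\Omega_1,\partial\Omega_2)\le C|\log\epsilon|^{-\eta}.
\end{equation}
\end{theo}

\begin{theo}[Four measurements]\label{thB}
In cases {\rm(H)} and {\rm(R)}, let $\M_1,\dots,\M_4$ be loads such that $\sum t_j\M_j$ is admissible for every unit vector $t\in\R^4$. If $\mathcal E(\M_j)\le\epsilon$ for $j=1,\dots,4$, then \eqref{log} holds.
\end{theo}

By compactness of the sphere, any four loads for which the functionals $\varphi\mapsto\int_\A\M_j\cdot\curl\varphi$ are linearly independent satisfy this assumption, after normalization and with some $F$.

\begin{theo}[Cavity, one measurement]\label{thC}
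In case {\rm(H)}, let $\M$ be admissible and $\mathcal E(\M)\le\epsilon$. Then
\[
d_H(\partial\Omega_1,\partial\Omega_2)\le C(\log|\log\epsilon|)^{-\eta}.
\]
\end{theo}

\begin{theo}[The second logarithm is necessary]\label{thD}
Let $k\ge2$ and let $D_1$ be the unit disc. There are a concentric disc $\Omega$, fixed a priori data, a constant $c>0$, and sequences of numbers $\epsilon_j\to0$, tensors $\PP_j$, admissible loads $\M_j$ and cavities $D_{2,j}$ with the following properties.
\begin{itemize}
\item[(i)] $\PP_j$ satisfies \eqref{tensor} and $\mathcal D\ge\delta_1$. The sequences $\PP_j$ and $\M_j$ are bounded in $C^l$ for every $l$.
\item[(ii)] $\partial D_{2,j}$ is an analytic curve and converges to $\partial D_1$ in $C^k$.
\item[(iii)] In case {\rm(H)} with tensor $\PP_j$ and cavities $D_1,D_{2,j}$, we have $\mathcal E(\M_j)\le\epsilon_j$ for every $P_0\in\partial\Omega$, and
\[
d_H(\partial D_1,\partial D_{2,j})\ge c\,(\log|\log\epsilon_j|)^{-10(2k+3)}.
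\]
\end{itemize}
\end{theo}

\begin{rem}
The logarithm in \eqref{log} is also optimal, by the counting argument of \cite{Ma,DR}. Take a constant tensor, circular boundaries, and $\overline\Sigma$ interior to $\A$. On a fixed arc of the unknown boundary, place or omit each of $N$ bumps of height $cN^{-k}$. This gives $2^N$ domains with uniform $C^k$ bounds, at mutual distance at least $cN^{-k}$. Their deflections differ from the unperturbed one by solutions with zero load near $\overline\Sigma$, and these are uniformly analytic there \cite{MN}. For a fixed finite set of loads, the measurements are therefore covered by $\exp(C|\log\epsilon|^2)$ balls of radius $\epsilon$. So two of the domains have error at most $\exp(-cN^{1/2})$.
\end{rem}

\section{Propagation of smallness for elliptic systems}\label{s4}

In Sections \ref{s4}--\ref{s6} we rescale so that $\rho_0=1$. In Sections \ref{s4} and \ref{s5}, $n\ge2$ and $m\ge1$ are arbitrary and functions may be vector valued. We put
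\[
|v|_r=\sum_{j=0}^mr^j|\nabla^jv|.
\]
A \emph{cutoff at scale $r$} is a smooth function $\chi$ with $0\le\chi\le1$ and $|\nabla^j\chi|\le Cr^{-j}$ for $j\le m$.

Let $\B(u,\varphi)=\int A(x)\nabla^mu\cdot\nabla^m\varphi$, where $A$ is measurable and, for some $\lambda>0$,
\begin{equation}\label{H1}
|A|\le\lambda^{-1},\qquad \B(\varphi,\varphi)\ge\lambda\|\nabla^m\varphi\|^2\quad\text{for }\varphi\in C_0^\infty(\R^n).
\end{equation}
A \emph{solution} in an open set $\mathcal O$ is a function $u\in H^m_{loc}(\mathcal O)$ with $\B(u,\varphi)=0$ for all $\varphi\in C_0^\infty(\mathcal O)$. We assume the three sphere inequality: there are $K>2$, $C_0$ and $\theta_0\in(0,1)$ such that
\begin{equation}\label{H2}
\|u\|_{B_{2r}(x)}\le C_0\|u\|_{B_r(x)}^{\theta_0}\|u\|_{B_{Kr}(x)}^{1-\theta_0}
\end{equation}
whenever $x\in\R^n$, $Kr\le1$ and $u$ is a solution in $B_{Kr}(x)$.

Let $u_i$ be a solution in $\Omega_i$, extended by zero, such that
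\begin{equation}\label{H3}
u_i\in H^m_{loc}(\R^n\setminus\A),\qquad \|u_i\|_{H^m(\Omega_i)}\le1,\qquad\|u_i\|_{\Omega_i}\ge1/F.
\end{equation}
The first condition says that $u_i$ has zero Dirichlet data on $\Gamma_i\setminus\A$. We set $w=u_1-u_2$ and assume
\begin{equation}\label{H4}
\|w\|_{B_{1/4}(P_0)}\le\epsilon\le\tfrac12.
\end{equation}
All constants depend only on the dimensions and on $m,M_0,\alpha,\lambda,K,C_0,\theta_0,F$. We fix a cutoff $\chi_\A$ at scale $1$, equal to $0$ in $N_{1/8}(\A)$ and to $1$ outside $N_{1/5}(\A)$. We also fix the ball $B^0=B_{1/20}(P_0+e_n/8)\subset G$, in the coordinates attached to $P_0$.

We use the inequalities of Caccioppoli and Meyers, in the interior and at a Lipschitz boundary with zero Dirichlet data; see \cite{Ba} for higher order systems. Let $r\le1$, and let $u$ be a solution in $B_{2r}(x)$, or let $u=u_i$ and $B_{2r}(x)\cap\A=\emptyset$. Then, for some $a\in(0,1/2)$,
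\begin{gather}
\big\||u|_r\big\|_{B_r(x)}\le C\|u\|_{B_{2r}(x)},\label{cacc}\\
\|\nabla^mu\|_E\le C\,(r^{-n}|E|)^a\,r^{-m}\|u\|_{B_{2r}(x)}\quad\text{for }E\subset B_r(x).\label{mey}
\end{gather}

Next we recall the usual chain of balls; see \cite{ARRV}. Let $v$ be a solution in a bounded connected Lipschitz domain $\mathcal O$, with $\|v\|_{\mathcal O}\le2$. Let $B,B'$ be balls of radii at least $t$, $t\le1$, whose doubles lie in $\mathcal O$. They can be joined, through interior cones, by $O(\log(2/t))$ steps of \eqref{H2}. Hence
\begin{equation}\label{chain}
\|v\|_{B'}\le C\|v\|_B^{ct^\beta},
\end{equation}
where $C$, $c$ and $\beta\ge1$ also depend on the diameter and the Lipschitz constants of $\mathcal O$. By \eqref{H3} and the Sobolev inequality, $u_i$ has norm at least $c$ on some ball of fixed radius well inside $\Omega_i$. Therefore
\begin{equation}\label{lower}
\|u_i\|_{B_t(y)}\ge\exp(-Ct^{-\beta})\qquad\text{if }B_{2t}(y)\subset\Omega_i.
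\end{equation}

The following Cauchy estimate uses the extension argument of \cite{ARRV,MRV11}.

\begin{lem}\label{cauchy}
Let $z\in\Gamma_i$ and $r\le1$. Let $v\in H^m(B_r(z))$ vanish outside $\Omega_i$, and suppose that $|\B(v,\varphi)|\le\mu r^{-m}\|\nabla^m\varphi\|$ for all $\varphi\in C_0^\infty(B_r(z))$. Then, for some $\theta\in(0,1)$,
\[
\big\||v|_r\big\|_{B_{r/4}(z)}\le C\mu^\theta\big(\|v\|_{B_r(z)}+\mu\big)^{1-\theta}.
\]
\end{lem}
\begin{proof}
By the Lax--Milgram theorem there is $v_0\in H_0^m(B_r(z))$ such that $\||v_0|_r\|\le C\mu$ and $v-v_0$ is a solution in $B_r(z)$. On $B_{r/4}(z-re_n/2)$ we have $v=0$, so $v-v_0$ has norm at most $C\mu$ there. A bounded number of steps of \eqref{H2} gives the required bound for $\|v-v_0\|_{B_{r/2}(z)}$. Now apply \eqref{cacc}.
\end{proof}

For small $h$, let $G_h$ be the component of $\{x\in G:\dist(x,\Gamma)>h\}$ that contains $B^0$, and let $G_h'=N_{h/2}(G_h)$. Any point of $G_h'$ is reached from $B^0$ by a chain of at most $Ch^{-n}$ balls of radius $ch$. Thus
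\begin{equation}\label{slow}
\big\||w|_1\big\|_{G_h'}\le Ch^{-C}\epsilon^{\exp(-Ch^{-n})}.
\end{equation}

\begin{lem}\label{rough}
For $h\le c$, and without assuming \eqref{H4},
\begin{equation}\label{rough1}
\big\||u_i|_1\big\|_U\le Ch^a+Ch^{-m}\big\||w|_1\big\|_{G_h'}.
\end{equation}
Moreover, for each $d_0>0$ there is $\epsilon_0>0$, depending only on $d_0$ and the data, such that \eqref{H4} with $\epsilon\le\epsilon_0$ implies $d\le d_0$.
\end{lem}
\begin{proof}
Since $\A$ is connected, \eqref{pair} and the local graph representation show that $G_h$ contains every point of $\Omega_1\cap N_{1/4}(\A)$ at distance more than $2h$ from $\Gamma$. Let $\chi_0$ be a cutoff at scale $h$, equal to $0$ on $G_h$ and to $1$ outside a compact subset of $G_h'$. Put $\chi=\chi_0\chi_\A$. Then $\chi=1$ on $U$ and $\chi u_i\in H_0^m(\Omega_i)$.

The integrands of $\B(\chi u_i,\chi u_i)$ and of $\B(u_i,\chi^2u_i)=0$ agree outside $T=\Omega_i\cap\supp\nabla\chi$. Hence
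\[
\|\nabla^m(\chi u_i)\|\le Ch^{-m}\big\||u_i|_h\big\|_T .
\]
The set $T$ does not meet $N_{1/8}(\A)$. Each of its points is within $2h$ of $\Gamma_i$, or else lies in $G_h'$ and is within $2h$ of $\Gamma_j$, $j\ne i$. At points of the second kind we use $|u_i|_h\le|u_j|_h+|w|_h$. Poincar\'e's inequality on balls of radius $Ch$ and \eqref{mey} give, for $l=1,2$,
\[
h^{-m}\big\||u_l|_h\big\|_{N_{3h}(\Gamma_l)\setminus N_{1/8}(\A)}\le C\|\nabla^mu_l\|_{N_{Ch}(\Gamma_l)\setminus N_{1/10}(\A)}\le Ch^a.
\]
This proves \eqref{rough1}. The last assertion follows from \eqref{lower}, \eqref{slow} and \eqref{rough1}, by choosing first $h$ and then $\epsilon_0$.
\end{proof}

If $d\le d_0$ and $d_0$ is small, the two boundaries are graphs in the same coordinates; compare \cite[Proposition 3.6]{ABRV}. Indeed, let $x_i\in\Gamma_i$ and $|x_1-x_2|\le Cd$. At scale $t=d^{1/2}$ each $\Omega_i$ differs from its tangent half-space at $x_i$ by a layer of width $Ct^{1+\alpha}$. Since $U$ contains no ball of radius larger than $d$, the two inner normals differ by at most $C(t^\alpha+d/t)$. By \eqref{dH}, it follows that in a ball of fixed radius about any point of $\Gamma$ we have, in suitable coordinates,
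\begin{equation}\label{graphs}
\Omega_i=\{x_n>f_i(x')\},\qquad|\nabla f_i|\le\tfrac1{10},\qquad[\nabla(f_2-f_1)]_{C^\alpha}\le\Lambda,
\end{equation}
with a fixed $\Lambda\ge1$. In particular $G$ is a Lipschitz domain with controlled constants. It is connected, because from any of its points one can move vertically into the part of $\Omega_1$ at a fixed distance from $\Gamma_1$. So \eqref{chain} applies in $G$ and gives
\begin{equation}\label{fast}
\epsilon_h:=\|w\|_{G\setminus N_h(\Gamma)}\le Ch^{-n}\epsilon^{ch^\beta}.
\end{equation}

\section{Logarithmic stability for elliptic systems}\label{s5}

\begin{theo}\label{thE}
Let $\Omega_1,\Omega_2\subset\R^n$ be admissible domains satisfying \eqref{pair}, and assume \eqref{H1}--\eqref{H4}. Then
\[
d_H(\partial\Omega_1,\partial\Omega_2)\le C|\log\epsilon|^{-\eta},
\]
where $C,\eta>0$ depend only on the dimensions and on $m,M_0,\alpha,\lambda,K,C_0,\theta_0,F$.
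\end{theo}

By Lemma \ref{rough} we may assume in this section that $d\le d_0$, where $d_0$ is as small as we need in terms of the data. Put $\ell_0=d^{4\beta/\alpha}$ and
\[
\ell(x)=\max\Big\{\ell_0,\ \sup_{B_t(y)\subset U}\big(t^{1/(1+\alpha)}-\Lambda|x-y|\big)\Big\}.
\]
This function is $\Lambda$-Lipschitz and satisfies
\begin{equation}\label{ell}
\ell_0\le\ell\le d^{1/2},\qquad\dist(x,\R^n\setminus U)\le\ell(x)^{1+\alpha},\qquad\ell=\ell_0\ \text{ in }N_{1/2}(\A).
\end{equation}
By a Whitney partition of unity there is a smooth $\tilde\ell$ with $\ell\le\tilde\ell\le2\ell$ and $|\nabla^j\tilde\ell|\le C\ell^{1-j}$ for $j\le m$. Define
\[
\omega=\exp(-\tilde\ell^{-\alpha/2}),\qquad\sigma=\ell^{1+\alpha/2},\qquad\omega_0=\exp\big(-(2\ell_0)^{-\alpha/2}\big).
\]
Then $|\nabla^j\omega^{\pm1}|\le C\sigma^{-j}\omega^{\pm1}$ for $j\le m$. In particular, $\omega$ varies by at most a constant factor on any ball of radius $\ell_0^2$. Moreover $\omega\le\omega_0$ where $\ell=\ell_0$. In all estimates below, the contribution of $N_{1/2}(\A)$ is therefore controlled by $\omega_0$ and \eqref{H3}.

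Our aim is to bound
\[
W=\big\|\omega|w|_1\big\|,
\]
where derivatives are taken outside $\Gamma$. We first show that wherever the weight is not negligible, the two boundaries separate at every small scale.

\begin{lem}\label{porous}
Let $x\in\Gamma_i$, $\ell(x)>\ell_0$ and $r\le c\ell_0^{2/\alpha}$. There is $z\in\Gamma_i$ with $|z-x|\le5r$ such that
\[
\dist\big(\Gamma_i\cap B_r(z),\Gamma_j\big)\ge c\ell_0^2r,\qquad j\ne i.
\]
\end{lem}
\begin{proof}
There is a ball $B_t(y)\subset U$ with $t>\ell_0^2$ and $(\Lambda|x-y|)^{1+\alpha}<t$. Use the coordinates \eqref{graphs} at $x$ and put $\delta=f_2-f_1$. Taylor's formula gives
\[
2t\le|\delta(y')|\le|\delta(x')|+|\nabla\delta(x')|+t,
\]
so $|\delta(x')|+|\nabla\delta(x')|\ge\ell_0^2$.

If $|\delta(x')|\ge\ell_0^2/2$, take $z'=x'$. Otherwise $|\nabla\delta(x')|\ge\ell_0^2/2$, and after changing the sign of $\delta$ we may assume $\delta(x')\ge0$. Take $z'=x'+4r\nabla\delta(x')/|\nabla\delta(x')|$. Within distance $2r$ of $z'$ we then have $\delta\ge\ell_0^2r-\Lambda(6r)^{1+\alpha}$. In both cases $|\delta|\ge\ell_0^2r/2$ within distance $2r$ of $z'$, and $z=(z',f_i(z'))$ has the required property.
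\end{proof}

The next lemma is a weighted form of Saint-Venant's principle.

\begin{lem}\label{thin}
Let $r\le\ell_0^2$, and let $V$ be either $U$ or $\Omega_i\cap N_{3r}(\Gamma_i)$. Let $u\in H^m(V)$ be a solution in $V$, and let $\chi$ be a cutoff at scale $r$ with $\chi u\in H^m_0(V)$. Then
\[
\|\nabla^m(\omega\chi u)\|_V+\big\|\omega|\chi u|_1\big\|_V\le Cr^{-m}\big\|\omega|u|_r\big\|_{V\cap\supp\nabla\chi}.
\]
\end{lem}
\begin{proof}
Let $v=\omega\chi u$, extended by zero, and $\tau=\ell^{1+\alpha}\ge r$. For each $x\in V$, the ball $B_{C\tau(x)}(x)$ contains a ball of radius $\tau(x)$ disjoint from $V$. For the second choice of $V$ this is clear. For $V=U$ it follows from \eqref{ell}, because each point of $\partial U$ lies on the graph of $\max(f_1,f_2)$ or of $\min(f_1,f_2)$.

Since $\tau$ has a small Lipschitz constant, we can cover $V$ by such balls with bounded overlap. Poincar\'e's inequality on each of them gives $\|\tau^{j-m}\nabla^jv\|\le C\|\nabla^mv\|$ for $j<m$. As $\tau/\sigma\le d^{\alpha/4}$, we obtain
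\[
\|S\|\le Cd^{\alpha/4}\|\nabla^mv\|,\qquad\text{where }S=\sum_{j<m}\sigma^{j-m}|\nabla^jv|.
\]
Now compare $\B(v,v)$ with $\B(u,\omega^2\chi^2u)=0$. Outside $\supp\nabla\chi$ the second integrand is $A\nabla^m(\omega^{-1}v)\cdot\nabla^m(\omega v)$. It differs from the first by at most $CS(|\nabla^mv|+S)$. On $\supp\nabla\chi$ both integrands are bounded by $Cr^{-2m}\omega^2|u|_r^2$, since $r\le\sigma$. By \eqref{H1}, for small $d_0$ we can absorb the terms containing $S$. This gives the bound for $\nabla^mv$. Finally, $\omega|\chi u|_1\le C(|\nabla^mv|+S)$.
\end{proof}

Set $Y_i(r)=\|\omega u_i\|_{N_r(\Gamma_i)}$. The main step is to control each solution near its boundary by the \emph{difference} of the two solutions, linearly.

\begin{prop}\label{collar}
There is $p\ge3$, depending only on the data, such that for $s=\ell_0^p$
\[
Y_i(2s)\le C(W+\omega_0),\qquad i=1,2.
\]
\end{prop}
\begin{proof}
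Let $r\le r_*:=c\ell_0^{2/\alpha}$. We first prove that, for some fixed $K_1>1$ and $\theta\in(0,1)$,
\begin{equation}\label{step}
Y_i(r)\le C\omega_0+CW^\theta\big(Y_i(K_1r)+W\big)^{1-\theta}.
\end{equation}
Let $\chi_r$ be a cutoff at scale $r$, equal to $1$ on $N_{2r}(\Gamma_i)$ and supported in $N_{3r}(\Gamma_i)$. Apply Lemma \ref{thin} with $\chi=\chi_r\chi_\A$. Poincar\'e's inequality gives $\|\omega\chi u_i\|\le Cr^m\|\nabla^m(\omega\chi u_i)\|$. Therefore
\begin{equation}\label{layer}
Y_i(r)\le C\omega_0+C\big\|\omega|u_i|_r\big\|_E,\qquad E=\Omega_i\cap N_{3r}(\Gamma_i)\setminus N_{2r}(\Gamma_i).
\end{equation}
Cover $E$ by balls $B_{r/2}(x_l)$ whose centres $x_l\in E$ are $r/2$-separated. Let $y_l\in\Gamma_i$ be a point nearest to $x_l$. The balls with $\ell(y_l)=\ell_0$ contribute at most $C\omega_0$ to \eqref{layer}.

For any other ball, let $z_l$ be the point given by Lemma \ref{porous} for $x=y_l$. Let $\chi_l$ be a cutoff at scale $\ell_0^2r$, equal to $1$ near $\Gamma_i\cap B_r(z_l)$ and to $0$ near $\Gamma_j$. Each of $u_1,u_2$ is a solution outside its own boundary. Hence, for $\varphi\in C_0^\infty(B_r(z_l))$,
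\[
\B(u_i,\varphi)=\B(u_i,\chi_l\varphi)=\B(u_i-u_j,\chi_l\varphi).
\]
Put $\mu_l=\|\nabla^mw\|_{B_r(z_l)}$. Since $r\le\ell_0^2$, it follows that
\[
|\B(u_i,\varphi)|\le C\ell_0^{-2m}\mu_l\|\nabla^m\varphi\|\le Cr^{-m}\mu_l\|\nabla^m\varphi\|.
\]
Thus Lemma \ref{cauchy} applies to $u_i$ in $B_r(z_l)$. From a ball of radius $cr$ well inside $\Omega_i\cap B_{r/4}(z_l)$, we reach $B_r(x_l)$ by a bounded number of steps of \eqref{H2} within $\Omega_i$. With \eqref{cacc}, and a smaller $\theta$, we get
\[
\big\||u_i|_r\big\|_{B_{r/2}(x_l)}\le C\mu_l^\theta\big(\|u_i\|_{B_{Cr}(x_l)}+\mu_l\big)^{1-\theta}.
\]
Multiply by $\omega(x_l)$, square and sum over $l$. The balls $B_{Cr}(x_l)$ have bounded overlap, and $\omega$ is comparable to $\omega(x_l)$ on each of them. H\"older's inequality and \eqref{layer} give \eqref{step}.

Now let $y(r)=1+Y_i(r)/(W+\omega_0)$. By \eqref{step}, $y(r)\le Cy(K_1r)^{1-\theta}$ for $r\le r_*$. By \eqref{H3}, $\log y\le\log(2/\omega_0)\le1/\ell_0$ for all $r$. After $J$ iterations,
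\[
\log y(K_1^{-J}r_*)\le C+(1-\theta)^J/\ell_0.
\]
For $J=\lceil\theta^{-1}\log(1/\ell_0)\rceil$ the right-hand side is bounded, and $K_1^{-J}r_*\ge2\ell_0^p$ for a fixed $p\geq3$. Since $Y_i$ is nondecreasing, the proof is complete.
\end{proof}

\begin{prop}\label{gap}
There is $q$, depending only on the data, such that for $h=\ell_0^q$
\[
W\le Ch^{-m}(\epsilon_h+\omega_0).
\]
\end{prop}
\begin{proof}
Take $q=p+(mp+1)/a$, so that $(h/s)^as^{-m}=\ell_0$. Write $N_t=N_t(\Gamma)$. Outside $N_{2h}$, the function $w$ vanishes except in $G$ and in $U$. In $G$ we use \eqref{cacc}. In $U$, where $w$ is a solution, we use Lemma \ref{thin} with a cutoff $\chi\in C_0^\infty(U)$ at scale $h$ such that $\chi=1$ near $U\setminus N_{2h}$. This gives
\begin{equation}\label{g1}
W\le Ch^{-m}\epsilon_h+Ch^{-m}\big\|\omega|w|_h\big\|_{N_{2h}}.
\end{equation}
Let $y\in\Gamma\setminus N_{1/4}(\A)$. By \eqref{graphs}, $B_{10h}(y)$ contains a ball $B$ of radius $h$ which lies either in $G\setminus N_h$ or outside $\Omega_1\cup\Omega_2$. In the second case $w=0$ on $B$. By Poincar\'e's inequality,
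\[
\big\||w|_h\big\|_{B_{10h}(y)}\le Ch^m\|\nabla^mw\|_{B_{10h}(y)}+C\|w\|_B .
\]
Summing over a cover with bounded overlap, we obtain from \eqref{g1}
\begin{equation}\label{g2}
W\le C\|\omega\nabla^mw\|_{N_{10h}}+Ch^{-m}(\epsilon_h+\omega_0).
\end{equation}
Next let $y\in\Gamma_i\setminus N_{1/4}(\A)$. We have $|N_{10h}\cap B_s(y)|\le Chs^{n-1}$. Apply \eqref{mey} to $u_1$ and $u_2$, and use $|u_j|\le|u_i|+|w|$. We find
\[
\|\nabla^mw\|_{N_{10h}\cap B_s(y)}\le C(h/s)^as^{-m}\big(\|u_i\|_{B_{2s}(y)}+\|w\|_{B_{2s}(y)}\big).
\]
Summing again and using Proposition \ref{collar},
\[
\|\omega\nabla^mw\|_{N_{10h}}\le C\ell_0\big(Y_1(2s)+Y_2(2s)+W\big)+C\omega_0\le C\ell_0W+C\omega_0.
\]
For small $d_0$ the term $C\ell_0W$ is absorbed in \eqref{g2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}]
Let $B_d(y)\subset U$. On this ball $|w|=|u_i|$ for one index $i$. Also $\ell\ge d^{1/(1+\alpha)}-\Lambda d\ge d$ there, so $\omega\ge e^{-1/d}$. By \eqref{lower}, $W\ge\exp(-Cd^{-\beta})$.

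On the other hand, $\omega_0\le\exp(-d^{-2\beta}/2)$, and $h=d^{4q\beta/\alpha}$ is a fixed power of $d$. So for small $d_0$ the term containing $\omega_0$ in Proposition \ref{gap} is at most $W/2$. By \eqref{fast},
\[
\exp(-Cd^{-\beta})\le Ch^{-m-n}\epsilon^{ch^\beta}.
\]
Hence $|\log\epsilon|\le Cd^{-\beta-4q\beta^2/\alpha}$, and the theorem follows from \eqref{dH}.
\end{proof}

\section{Stability estimates for the plate operator}\label{s6}

We return to $n=2$. Define the tensor $\mathbb S$ by $\mathbb SA=(\PP^{-1}A^*)^*$. It is symmetric and strongly convex. If
\begin{equation}\label{dual}
\PP\nabla^2u=e(\psi)^*,
\end{equation}
then $\mathbb Se(\psi)=(\nabla^2u)^*$. The matrices $(\nabla^2u)^*$ and $e(\psi)^*$ are annihilated by $\dv$ and by $\dv\dv$ respectively. So \eqref{dual} implies both \eqref{plate} and
\begin{equation}\label{elast}
\dv(\mathbb Se(\psi))=0.
\end{equation}
We shall also use Green's formula
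\begin{equation}\label{green}
\int_{\Omega_i}e(\psi)^*\cdot\nabla^2\varphi=\int_{\Gamma_i}\psi\cdot\partial_s\curl\varphi=-\int_{\Gamma_i}\partial_s\psi\cdot\curl\varphi,
\end{equation}
for smooth $\varphi$ and $\psi\in H^1(\Omega_i)$ with trace in $H^1(\Gamma_i)$. It follows from $(\nabla^2\varphi)^*n=\partial_s\curl\varphi$, where $n$ is the outer normal.

\begin{lem}
Equation \eqref{plate}, with $m=2$, and system \eqref{elast}, with $m=1$, satisfy \eqref{H1} and \eqref{H2}.
\end{lem}
\begin{proof}
Condition \eqref{H1} follows from strong convexity and Korn's inequality. If $\psi$ solves \eqref{elast} in a disc, then $\mathbb Se(\psi)=(\nabla^2u)^*$ for an Airy function $u$, and \eqref{dual} holds. So \eqref{hess} also holds with $e(\psi)$ in place of $\nabla^2u$. The inequalities of Poincar\'e and Korn give
\[
\|u\|_{B_{2r}}\le C\|u\|_{B_r}+Cr^2\|\nabla^2u\|_{B_{2r}},\qquad
\|\psi\|_{B_{2r}}\le C\|\psi\|_{B_r}+Cr\|e(\psi)\|_{B_{2r}}.
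\]
Estimate the last terms by \eqref{hess} and then by \eqref{cacc}. This gives \eqref{H2}, with $2K$ in place of $K$.
\end{proof}

In cases (F) and (H), let $b$ be a primitive of $-\M$ along $\A$. In case (F) we choose it to vanish at the endpoints of $\A$, which is possible because $\int_\A\M=0$. In case (H) we choose it to vanish at $P_0$.

\begin{lem}\label{stress}
In cases {\rm(F)} and {\rm(H)} there is $\psi_i\in H^1(\Omega_i;\R^2)$, depending linearly on $\M$, such that
\[
\PP\nabla^2u_i=e(\psi_i)^*,\qquad\psi_i=b\ \text{ on }\A,\qquad\|\psi_i\|_{H^1(\Omega_i)}\le C\|\M\|_{L^2(\A)}.
\]
In case {\rm(F)}, $\psi_i=0$ on $\Gamma_i\setminus\A$. In case {\rm(H)}, $\psi_i$ coincides on $\partial D_i$ with a rigid motion $R_i$.
\end{lem}
\begin{proof}
Let $\Psi\in H^1(\Omega_i)$ have trace $b$ on $\A$ and zero trace elsewhere, with $\|\Psi\|_{H^1}\le C\|\M\|_{L^2(\A)}$. Extend $T=\PP\nabla^2u_i-e(\Psi)^*$ by zero. By \eqref{weak} and \eqref{green}, $\dv\dv T=0$ in $\R^2$. Saint-Venant's compatibility theorem in $L^2$ \cite{CC} gives $T=e(\Psi')^*$ with $\Psi'\in H^1_{loc}(\R^2)$. The field $\Psi'$ is a rigid motion on each component of $\R^2\setminus\overline\Omega_i$, and we normalize it to vanish on the unbounded one. Take $\psi_i=\Psi+\Psi'$. The bound follows from Korn's inequality. Linearity holds because $\psi_i$ is determined by $e(\psi_i)$ and $b$.
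\end{proof}

Let $\M$ be admissible. Then $\|u_i\|_{H^2(\Omega_i)}\le C$, after subtracting an affine function in the free cases. Inserting the test function of \eqref{load} in \eqref{weak}, we get
\[
1/F\le Ct^{1/2}+C\|\nabla^2u_i\|_{\Omega_i\setminus N_t(\Gamma_i)}.
\]
Fix $t$ small, so that the last norm is at least $c$. By \eqref{cacc},
\begin{equation}\label{nondeg}
\|u_i\|_{\Omega_i}\ge c,\qquad\|\psi_i-R\|_{\Omega_i}\ge c\quad\text{for every rigid motion }R.
\end{equation}
Repeating the proof of \eqref{lower} with \eqref{hess}, we also get
\begin{equation}\label{lower2}
\|e(\psi_i)\|_{B_t(y)}\ge\exp(-Ct^{-\beta})\qquad\text{if }B_{2t}(y)\subset\Omega_i.
\end{equation}

Suppose now that $\mathcal E(\M)\le\epsilon$. Let $g$ be the minimizing affine function, with $g=0$ in case (C); its coefficients are bounded. Let $v_0$ be the function which realizes $[u_1-u_2-g]_\Sigma$. Extend $v=u_1-u_2-g-v_0$ by zero from $\Omega_1\cap B_1(P_0)$ to $B_1(P_0)$. Then $v\in H^2(B_1(P_0))$. Since $u_1$ and $u_2$ have the same load, $|\B(v,\varphi)|\le C\epsilon\|\nabla^2\varphi\|$ for $\varphi\in C_0^\infty(B_1(P_0))$. Lemma \ref{cauchy} gives
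\begin{equation}\label{small1}
\|u_1-u_2-g\|_{H^2(\Omega_1\cap B_{1/4}(P_0))}\le C\epsilon^\theta.
\end{equation}
In the free cases $\psi_1=\psi_2$ on $\Sigma$, so \eqref{small1} and Korn's inequality give
\begin{equation}\label{small2}
\|\psi_1-\psi_2\|_{\Omega_1\cap B_{1/4}(P_0)}\le C\epsilon^\theta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thA}]
Apply Theorem \ref{thE} to $u_1,u_2$ in case (C) and to $\psi_1,\psi_2$ in case (F). After division by a constant, its hypotheses hold by Lemma \ref{stress}, \eqref{nondeg}, \eqref{small1} and \eqref{small2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
In case (R), the minimizing affine function $g$ depends linearly on the load, because $[\,\cdot\,]_\Sigma$ is Hilbertian. In case (H), $R_1-R_2$ depends linearly on the load. Each of these belongs to a space of dimension three, so it vanishes for some $\M=\sum t_j\M_j$ with $|t|=1$. This load is admissible and $\mathcal E(\M)\le2\epsilon$. Apply Theorem \ref{thE} to $u_1,u_2$ in case (R), and to $\psi_1-R_1,\psi_2-R_2$ in case (H).
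\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Extend $\psi_i$ by $R_i$ in $D_i$. Put $v_i=\psi_i-R_i$ and $R=R_1-R_2$. By \eqref{mey} and the inequalities of Morrey and Poincar\'e, for small $t$,
\begin{equation}\label{hol}
\sup_{N_t(D_i)}|v_i|+t^{-1}\|v_i\|_{N_t(D_i)}\le Ct^a.
\end{equation}
Extend $u_i$ to a function of $H^2(\Omega)$. Since $\dv(\nabla^2u_i)^*=0$ in $\Omega$,
\begin{equation}\label{orth}
\int_\Omega\mathbb Se(\psi_i)\cdot e(\varphi)=0\quad\text{if }\varphi\in H^1_0(\Omega)\text{ and }e(\varphi)=0\text{ in }D_i.
\end{equation}
Let $h<d$ be small, put $t=h^{4/a}$, and suppose that
\begin{equation}\label{star}
\|\psi_1-\psi_2\|_{H^1(G_t)}+\sup_{G_t}|\psi_1-\psi_2|\le t^2.
\end{equation}
We claim that for some $i$ there is a disc of radius $cd$ in $\Omega_i$ on which $e(\psi_i)$ has $L^2$ norm at most $Ch^{a/2}$. If $\sup_\Omega|R|\le h^2$, this follows from \eqref{rough1} applied to $v_1,v_2$, since $G_h'\subset G_t$. So assume $\sup_\Omega|R|>h^2$.

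Let $J$ be the set of points of $G_t$ within $20t$ of both cavities. By \eqref{hol} and \eqref{star}, $|R|\le Ch^4$ on $J$. For a plane rigid motion, $|R(x)-R(y)|$ is a constant multiple of $|x-y|$. If $J\neq\emptyset$, this constant is at least $ch^2$, so $J$ has diameter at most $Ch^2$. Let $B=B_h(P)$ with $P\in J$, or $B=\emptyset$ if $J=\emptyset$. The sets $\partial D_i\setminus B$ and $D_i\setminus B$ are connected.

Let $\gamma_i=\{y\in\partial D_i\setminus B:\dist(y,G_t)\le2t\}$, which is closed. If $y\in\gamma_i$, a point of $G_t$ within $3t$ of $y$ is not in $J$. So $y$ is at distance more than $17t$ from the other cavity. By the graph representation, $G_t$ then contains every point of $B_{7t}(y)$ at distance more than $t$ from $D_i$. Hence $\gamma_i$ is also open in $\partial D_i\setminus B$. Following a path from $B^0$ to $D_1$ that avoids $2B$, we see that $\gamma_1\cup\gamma_2\ne\emptyset$. After relabelling, $\gamma_2=\partial D_2\setminus B$. Thus $D_1\setminus B$ lies either inside $D_2$ or outside $\overline D_2$. Put $\kappa=1$ in the first case and $\kappa=0$ in the second. In either case $D_2\setminus\overline D_1$ contains a disc of radius $cd$; when $\kappa=1$ this is because $D_1\setminus D_2\subset B$ and $h<d$.

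Let $\chi$ be a cutoff at scale $t$, equal to $1$ on $N_{2t}(D_2)$ and supported in $N_{4t}(D_2)$. Let $\chi'$ be a cutoff at scale $h$, equal to $1$ on $2B$ and supported in $3B$. The field
\[
\varphi=(1-\chi')\chi(\psi_1-R_2)+\kappa\chi'R
\]
equals $\kappa R$ on $D_1$, so it can be used in \eqref{orth} with $i=1$. The set $\supp\nabla\chi\setminus2B$ lies in $G_t$, and there we write $\psi_1-R_2=(\psi_1-\psi_2)+v_2$. On $3B$ we have $|\psi_1-R_2|+|R|\le Ch^a$, and $\|\nabla\chi'\|\le C$. Together with \eqref{mey}, \eqref{hol} and \eqref{star}, these facts give
\[
\big\|e(\varphi)-\mathbf 1_{D_2}e(\psi_1)\big\|_\Omega\le Ch^a.
\]
By \eqref{orth}, $\|e(\psi_1)\|^2_{D_2}\le Ch^a$. This proves the claim.

By the claim and \eqref{lower2}, condition \eqref{star} fails for $h=\exp(-C_1d^{-\beta})$ with $C_1$ large. The bounds \eqref{slow} and \eqref{fast} apply to $\psi_1-\psi_2$, by \eqref{small2}, and interior regularity turns them into bounds for the left-hand side of \eqref{star}. The first shows that $d\le d_0$ when $\epsilon$ is small enough. The second then gives $|\log\epsilon|\le t^{-C}\le\exp(Cd^{-\beta})$.
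\end{proof}

\section{An example of double logarithmic instability}\label{s7}

We prove Theorem \ref{thD}. The idea is to take a stress function which near $\partial D_1$ has a single nonzero component, whose normal derivative is exponentially small at one point. An exponentially small level of this component then traces a second free boundary with a bump of polynomial size.

The notation of this section is independent of Sections \ref{s4} and \ref{s5}. The construction depends on a parameter $r\to0$, and constants do not depend on $r$. Put
\[
z=x_1+ix_2,\qquad\xi=\xi_1+i\xi_2=z-1,\qquad\rho=|\xi|,\qquad\kappa=\tfrac1{10}.
\]
Powers are principal values. We shall use the numerical inequality
\begin{equation}\label{num}
\cos(\kappa\pi/2)\,(5/4)^\kappa>1.
\end{equation}

\medskip
\noindent\textit{Step 1. A constant tensor and two solutions.} Let
\[
\PP_0A=\begin{pmatrix}A_{11}+A_{22}&24A_{12}\\24A_{12}&A_{11}+49A_{22}\end{pmatrix}.
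\]
This tensor is strongly convex. Its plate operator is $\Delta(\partial_1^2+49\partial_2^2)$, so $\mathcal D>0$. If $\Delta v_1=0$ and $(\partial_1^2+49\partial_2^2)v_2=0$, a direct computation gives
\begin{equation}\label{split}
\PP_0\nabla^2(v_1+v_2)=e(\psi)^*,\qquad\psi=-48(\partial_1v_1,\partial_2v_2).
\end{equation}

Let $q(z)=r^2-(z-1)^2/z$, and let $z_r>1+r$ be its larger zero. Then $q^{-\kappa/2}$ is holomorphic outside the slits $[0,1/z_r]$ and $[z_r,\infty)$. Put
\[
f(t)=q(e^{it})^{-\kappa/2}=\big(r^2+4\sin^2(t/2)\big)^{-\kappa/2}.
\]
Let $Q$ be the monic quadratic polynomial such that $p(t)=Q(\cos t)$ is orthogonal to $1$ and $\cos t$ with respect to $e^{-f}dt$ on $(0,2\pi)$. As an orthogonal polynomial, $Q$ has two simple zeros in $(-1,1)$, and they converge to the corresponding zeros for $r=0$. So $p$ has four simple zeros $t_1,\dots,t_4$ in $(0,2\pi)$, uniformly separated from each other and from $0$ and $2\pi$. Set $z_j=e^{it_j}$. Fix a small $t_0>0$ such that, for $\rho\le4t_0$,
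\begin{equation}\label{t0}
\big|Q\big(\tfrac12(z+z^{-1})\big)\big|\ge c,\qquad\tfrac12|1+z_j/z|\le1-c.
\end{equation}
Note that $p>0$ on $[-2t_0,2t_0]$.

Define $g_1$ outside the slits by
\[
g_1''(z)=\frac1{iz}\,Q\big(\tfrac12(z+z^{-1})\big)\exp\big(-q(z)^{-\kappa/2}\big),\qquad g_1(1)=g_1'(1)=0.
\]
By orthogonality and evenness, $g_1''$ and $zg_1''$ have zero integral over the unit circle. Hence $g_1'$ and $g_1$ are single valued. The function $\Phi(t)=g_1'(e^{it})$ satisfies $\Phi'=pe^{-f}$, so it is real for real $t$. We set
\[
v_1=\im g_1(z),\qquad v_2=\re g_2(\zeta),\qquad g_2(\zeta)=\exp\big(-(4\zeta)^{-\kappa}\big),\quad\zeta=\xi_1+i\xi_2/7,
\]
where $v_2$ is defined for $\xi_1>0$. These functions satisfy the assumptions of \eqref{split}, and $\partial_1v_1=0$ on $\partial D_1$.

\medskip
\noindent\textit{Step 2. Gluing.} Consider the sets
\[
Z_1=\{|\xi_2|\le\xi_1,\ \rho\ge r/2\},\qquad Z_2=\{0<10\xi_1\le|\xi_2|\le11\xi_1\}.
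\]
Let $\chi_1=1$ outside $Z_1$, and $\chi_1=0$ where $\rho\ge3r/4$ and $|\arg\xi|\le\pi/8$. Let $\chi_2$ be homogeneous of degree zero in $\xi$, equal to $1$ for $|\xi_2|\le10\xi_1$ and to $0$ for $|\xi_2|\ge11\xi_1$. We take both smooth for $\xi\ne0$, with $|\nabla^j\chi_l|\le C_j\rho^{-j}$. The functions
\[
u=\chi_1v_1+\chi_2v_2,\qquad\psi=-48(\chi_1\partial_1v_1,\chi_2\partial_2v_2)
\]
are smooth outside the slit $[0,1/z_r]$, since $\chi_2v_2$ vanishes to infinite order at $z=1$. Put $H=\nabla^2u$ and $T=e(\psi)^*-\PP_0H$. By \eqref{split}, $T=0$ outside $Z_1\cup Z_2$. We claim that on $Z_1\cup Z_2$, for $\rho$ below a fixed constant,
\begin{equation}\label{dom}
H\ne0,\qquad|\nabla^jH|\le C_j\rho^{-2j-4}|H|,\qquad|\nabla^jT|\le C_je^{-c\rho^{-\kappa}}|H|.
\end{equation}

On $Z_1$ we have $\chi_2=1$, so $T$ involves only $v_1$. There $|4\zeta|\ge\sqrt8\rho$, and for small $\rho$
\[
|\nabla^2v_2|\ge c|g_2|\ge c\exp\big(-(\sqrt8\rho)^{-\kappa}\big),\qquad|\nabla^jv_2|\le C_j\rho^{-2j}|g_2|.
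\]
Let $z\in Z_1\cap\supp\chi_1$. Then $|q(z)|\ge c\rho^2$, and $|q|\le r^2+\rho^2\le5\rho^2$ on the segment from $1$ to $z$. Integrating $g_1''$ along this segment, or differentiating it, we find
\[
|\nabla^jv_1|\le C_j\rho^{-2j}\exp\big(-\cos(\kappa\pi/2)(\sqrt5\rho)^{-\kappa}\big).
\]
Since $\sqrt{8/5}>5/4$, \eqref{num} shows that $v_2$ dominates exponentially. This gives \eqref{dom} on $Z_1$.

On $Z_2$ we have $\chi_1=1$, so $T$ involves only $v_2$. For small $\rho$ we have $\re(-\xi^2/z)\ge0$, so $|q|\ge(0.9\rho)^2$. Moreover $|4\zeta|\le0.7\rho$. Therefore
\begin{gather*}
|\nabla^2v_1|\ge c\exp\big(-(0.9\rho)^{-\kappa}\big),\qquad|\nabla^{j+2}v_1|\le C_j\rho^{-2j}|\nabla^2v_1|,\\
|\nabla^jv_2|\le C_j\rho^{-2j}\exp\big(-\cos(\kappa\pi/2)(0.7\rho)^{-\kappa}\big).
\end{gather*}
Since $9/7>5/4$, now $v_1$ dominates, and \eqref{dom} follows on $Z_2$.

Define, on $Z_1\cup Z_2$ for small $\rho$,
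\[
\mathbb Q=\frac{T\otimes H+H\otimes T}{|H|^2}-\frac{T\cdot H}{|H|^4}\,H\otimes H,
\]
and put $\mathbb Q=0$ outside $Z_1\cup Z_2$. This tensor is symmetric and $\mathbb QH=T$. By \eqref{dom} it is smooth, with $|\nabla^j\mathbb Q|\le C_je^{-c\rho^{-\kappa}}$.

Fix a small $\rho_1\le t_0$. Let $\chi_0$ be a cutoff equal to $1$ for $\rho\le\rho_1/2$ and to $0$ for $\rho\ge\rho_1$. Set
\[
\PP=\PP_0+\chi_0\mathbb Q,\qquad\Omega=\{|z|<1+\rho_1/30\}.
\]
For small $\rho_1$, the tensor $\PP$ is uniformly close to $\PP_0$ and satisfies (i). We have $\chi_0=1$ on $\overline\Omega\cap(Z_1\cup Z_2)$. Hence $\PP\nabla^2u=e(\psi)^*$ in $\Omega$, outside the slit $[0,1/z_r]$. Since $\psi=0$ on $\partial D_1$, \eqref{green} shows that $u$ is the deflection $u_1$ of $\Omega\setminus\overline D_1$ under the load $\M=-\partial_s\psi|_{\partial\Omega}$.

This load is bounded in every $C^l$. Its second component $\M_{(2)}$ does not depend on $r$. It vanishes outside a small arc, and it is nonzero at $z=1+\rho_1/30$, where $\partial_2^2v_2\ne0$. So it is not a multiple of the normal component $n_2$. We can therefore fix a smooth $\phi$ on $\partial\Omega$ with $\int\phi\,n_2=0$ and $\int\phi\,\M_{(2)}>0$. The first condition gives a smooth $\varphi$, supported near $\partial\Omega$, with $\curl\varphi=(0,\phi)$ on $\partial\Omega$. Thus a fixed multiple of $\M$ is admissible, with $F$ independent of $r$.

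\medskip
\noindent\textit{Step 3. The second cavity.} Put
\[
\nu=2k+3,\qquad\mu=r^\nu\exp(-r^{-\kappa}),\qquad L=\lfloor\mu^{-1/(k+3)}\rfloor.
\]
The level set $\{\partial_1v_1=\mu\}$ leaves the circle near the critical points $z_j$. We correct this by a perturbation which is almost invisible from $\partial\Omega$. Let
\[
Y_j(z)=\Big(\frac{z_j}z\Big)^2\Big(\frac{1+z_j/z}2\Big)^L,\qquad E(z)=i\mu\prod_{j=1}^4(1-Y_j(z))^2.
\]
The function $E$ has a zero of order at least two at each $z_j$. The function $i\mu-E$ is a polynomial in $1/z$ divisible by $z^{-2}$. Let $g_3$ be its primitive vanishing at infinity, and let $v_3=\im g_3$. By \eqref{t0},
\begin{equation}\label{tiny}
\begin{gathered}
|g_3'|+|g_3''|\le Ce^{-cL}\quad\text{for }\rho\le4t_0,\\
|g_3|+|g_3'|+|g_3''|\le Ce^{-cL}\quad\text{for }|z|\ge1+\rho_1/60.
\end{gathered}
\end{equation}
Write $\widetilde E(t)=E(e^{it})$. We look for a small $s=s(t)$ such that
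\begin{equation}\label{level}
\Phi(t+s)-\widetilde E(t+s)=\Phi(t).
\end{equation}
This is a fixed point of $\mathcal T(s)=s-\big(\Phi(t+s)-\widetilde E(t+s)-\Phi(t)\big)/\Phi'(t)$.

First let $|\re t|<2t_0$, $|\im t|<r^2$ and $|s|\le r^2$. Here $|\Phi''/\Phi'|\le Cr^{-1-\kappa}$ and $|\Phi'|\ge c\exp(-r^{-\kappa})$. With \eqref{tiny}, this gives $\mathcal T'=o(1)$ and $|\mathcal T(0)|\le Cr^\nu$ as $r\to0$. So there is a unique fixed point in $|s|\le r^2$. It is holomorphic in $t$, and
\begin{equation}\label{bump}
s(t)=(1+o(1))\,i\mu/\Phi'(t)=O(r^\nu).
\end{equation}
By Cauchy's estimates, its derivatives up to order $k$ are $O(r^3)$ for real $|t|\le3t_0/2$.

Next let $t_0<\re t<2\pi-t_0$, $|\im t|<1/L$, $p(t)\ne0$ and $|s|\le|p(t)|L^{-2}$. Here $|\Phi'|\ge c|p|$ and $|\Phi''|\le C$. In the strip $|\im t|\le2/L$ we have $|\widetilde E''|\le C\mu L^2$, and therefore
\[
|\widetilde E'|\le C\mu L^2|p|,\qquad|\widetilde E|\le C\mu L^2|p|^2.
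\]
Hence $|\mathcal T'|\le C(L^{-2}+\mu L^2)$ and $|\mathcal T(0)|\le C\mu L^2|p(t)|$. Since $\mu L^4\to0$, there is again a unique fixed point, and $|s(t)|\le C\mu L^2$. Being bounded, it extends holomorphically across the $t_j$. For real $t\in[3t_0/2,2\pi-3t_0/2]$ its derivatives up to order $k$ are $O(\mu L^{k+2})=O(1/L)$.

By uniqueness, the two definitions agree where they overlap. So $t\mapsto e^{i(t+s(t))}$, $t\in\R$, is an analytic closed curve which converges to $\partial D_1$ in $C^k$. Let $D_2$ be its interior. By \eqref{bump}, $\im s(t)>0$ for real $|t|<2t_0$, so this part of $\partial D_2$ lies inside $D_1$, at depth $O(r^\nu)$. Consequently $\chi_1=1$ and $\chi_2=0$ near $\partial D_2$, and $\overline\Omega\setminus D_2$ does not meet the slit $[0,1/z_r]$. Moreover $\Phi'(0)=Q(1)\exp(-r^{-\kappa})$, so \eqref{bump} at $t=0$ gives
\begin{equation}\label{far}
d_H(\partial D_1,\partial D_2)\ge cr^\nu.
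\end{equation}

\medskip
\noindent\textit{Step 4. The measurements.} In $\Omega_2=\Omega\setminus\overline D_2$ set
\[
\tilde u=u+v_3,\qquad\tilde\psi=\psi-48(\partial_1v_3,0).
\]
On $\partial D_2$, \eqref{level} gives
\[
\partial_1(v_1+v_3)=\im(g_1'-E+i\mu)=\im\Phi(t)+\mu=\mu.
\]
So $\tilde\psi$ is constant on $\partial D_2$. By \eqref{split} and \eqref{tiny},
\[
\PP\nabla^2\tilde u-e(\tilde\psi)^*=\chi_0\mathbb Q\nabla^2v_3=O(e^{-cL})\quad\text{in }\Omega_2,
\]
and $-\partial_s\tilde\psi=\M+O(e^{-cL})$ on $\partial\Omega$. By \eqref{green}, $\tilde u$ satisfies \eqref{weak} in $\Omega_2$ up to an error bounded by $Ce^{-cL}\|\varphi\|_{H^2(\Omega_2)}$. The domains $\Omega_2$ are uniformly admissible. Hence the true deflection $u_2$ differs from $\tilde u$, modulo an affine function, by $O(e^{-cL})$ in $H^2(\Omega_2)$.

Near $\partial\Omega$ we have $\tilde u-u_1=v_3$, which is $O(e^{-cL})$ in $C^2$. Taking $\rho_0\le\rho_1/60$, we conclude that $\mathcal E(\M)\le\epsilon:=Ce^{-cL}$ for every $P_0\in\partial\Omega$. Finally, $\log|\log\epsilon|\ge c\log L\ge cr^{-\kappa}$, and \eqref{far} gives
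\[
d_H(\partial D_1,\partial D_2)\ge c\,(\log|\log\epsilon|)^{-\nu/\kappa}.
\]
Letting $r\to0$ along a sequence proves Theorem \ref{thD}.\qed

\end{document}
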